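\documentclass[reqno]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\dgcat}{\mathbf{dgCat}_k}
\newcommand{\spt}{\mathbf{Spt}}
\newcommand{\Or}{\mathbf{Or}}
\newcommand{\vcyc}{\mathcal{V}cyc}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\weq}{\overset{\sim}\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
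\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Singular coefficients without $cdh$-descent]{Singular coefficients in the Farrell-Jones conjecture without $cdh$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti\~nas and Rodr\'\i guez Cirone showed that, over a field of characteristic zero, the $K$-theoretic Farrell-Jones conjecture for a group passes from smooth coefficient algebras to arbitrary commutative ones. We give a short proof of their theorem which uses neither the $cdh$ topology nor the excision theorems for $K$-theory and cyclic homology.
\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and a \emph{family} $\cF$ of subgroups, that is, a nonempty collection containing all subgroups and all conjugates of its members. By a \emph{$G$-space} we mean a simplicial $G$-set. An equivariant map $f:X\to Y$ is an \emph{$\cF$-equivalence} when it restricts to a weak equivalence $X^H\to Y^H$ for each $H\in\cF$. Davis and L\"uck \cite{dl} attach to each unital ring $R$ a homology theory $H^G(-,K(R))$ of $G$-spaces, whose value at $G/H$ is the nonconnective $K$-theory of $R[H]$. Write $\cE(G,\cF)$ for a $G$-space with stabilizers in $\cF$ whose projection to the point is an $\cF$-equivalence. This projection induces the \emph{assembly map}
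\begin{equation}\label{intro:assem}
H_*^G(\cE(G,\cF),K(R))\to K_*(R[G]).
\end{equation}
One says that $(G,\cF,K,R)$ satisfies the \emph{isomorphism conjecture} if \eqref{intro:assem} is bijective, and the \emph{strong isomorphism conjecture} if $H^G_*(f,K(R))$ is bijective for all $\cF$-equivalences $f$. The \emph{Farrell-Jones conjecture} is the first of these statements for the family $\vcyc$ of virtually cyclic subgroups.

The purpose of this note is to give a short proof of the following theorem of Corti\~nas and Rodr\'\i guez Cirone \cite{crc}.

\begin{thm}\label{intro:main}
Let $k$ be a field of characteristic zero, $\cF$ a family to which every cyclic subgroup of $G$ belongs, and $f:X\to Y$ an $\cF$-equivalence. If $H^G(f,K(R))$ is a weak equivalence for all smooth commutative $k$-algebras $R$, then it is one for all commutative $k$-algebras $R$. Consequently both the isomorphism conjecture and the strong isomorphism conjecture for $(G,\cF,K,R)$ pass from the class of smooth commutative $k$-algebras to that of all commutative $k$-algebras.
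\end{thm}

\begin{coro}\label{intro:coro}
A group which satisfies the $K$-theoretic Farrell-Jones conjecture for all smooth commutative $\Q$-algebras satisfies it for all commutative $\Q$-algebras.
\end{coro}

Here is an outline of the argument. The cofiber $\Phi(R)$ of $H^G(f,K(R))$ makes sense with any dg-category in place of $R$, and so for noncommutative algebras and for schemes. Call these \emph{acyclic} if $\Phi$ vanishes on them. Goodwillie's theorem implies that $\Phi$ is \emph{truncating}: it does not distinguish a connective dg-algebra from its zeroth homology. The rest of the proof consists of two observations.

The first concerns two ideals $I,J$ of a commutative algebra $A$. The two diagonal idempotents of the matrix ring
\[
\Lambda=\begin{pmatrix}A/IJ&J/IJ\\ A/I&A/I\end{pmatrix}
\]
give two fibration sequences with middle term $\Phi(\Lambda)$. They show that
\begin{equation}\label{intro:four}
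\text{if three of } A/I,\ A/J,\ A/IJ,\ A/(I+J) \text{ are acyclic, so is the fourth.}
\end{equation}
Applied to products of ideals, this rule takes us from smooth algebras to divisors with simple normal crossings. Applied to sums, it takes us from hypersurfaces to all algebras of finite type.

The second observation closes the gap between normal crossings and hypersurfaces. Given a hypersurface in affine space, we blow up the ambient space until the \emph{total} transform $\fD$ of the hypersurface has simple normal crossings. Unlike the strict transform, $\fD$ has finite Tor-dimension over the hypersurface, and the same coherent cohomology. Hence there is a transfer, which exhibits $\Phi$ of the hypersurface as a retract of $\Phi(\fD)=0$.

The proof in \cite{crc} compares equivariant $K$-homology with its $cdh$-fibrant replacement. Besides the theorems of Goodwillie and Hironaka, it relies on the excision theorems of Cuntz-Quillen \cite{cq} and Corti\~nas \cite{kabi}, on a blow-up formula, and on the $cdh$-descent criterion of \cite{chsw}. A quicker route is available through the later work of Land and Tamme, to whom the notion of truncating invariant is due. They prove that every such invariant has $cdh$-descent \cite[Theorem A.2]{lt}. This, together with resolution of singularities, implies our Theorem \ref{thm:vanish}, so only the proof of that theorem is new. Their descent theorem rests in turn on their excision theorem for pullbacks of ring spectra, and on the argument with derived blow-ups of Kerz, Strunk and Tamme \cite{kst}. The two observations above take the place of all these descent and excision results. Apart from generalities on dg-categories and perfect complexes, we quote only Goodwillie's theorem and Hironaka's theorem, the latter in its embedded form.

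The paper has four more sections. Section \ref{sec:prelis} fixes notation and states the results that we quote. Section \ref{sec:vanish} contains the two observations, and concludes that a truncating functor which vanishes on smooth algebras vanishes on all commutative algebras of finite type (Theorem \ref{thm:vanish}). In Section \ref{sec:eqhom} we construct $\Phi$ and check that it is truncating (Proposition \ref{prop:trunc}). Theorem \ref{intro:main} and its corollary are deduced in Section \ref{sec:ic}.

\begin{rem}
Several ingredients have precedents. The derived quotient by an idempotent in Lemma \ref{lem:idem} is Drinfeld's \cite{drin}; see also \cite[\S9]{bcl}. Rule \eqref{intro:four} is a consequence of the excision and nilinvariance theorems of \cite{lt}, and our matrix ring is an elementary substitute for the lax pullback used there. Lemma \ref{lem:retract} is the usual transfer argument; a splitting of the same kind for derived blow-ups underlies \cite{kst}. Hypersurfaces serve as an intermediate case in Haesemeyer's work on $cdh$-descent \cite{hae}. L\"owit \cite{low} propagates the vanishing of truncating invariants by three-out-of-four rules and along projective maps, with $cdh$-descent as an input. Lemma \ref{lem:hc} is, for ordinary algebras, essentially a theorem of L\"uck and Reich \cite[Theorem 1.7]{lr}, and it plays the same role in \cite{crc}.
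\end{rem}

\section{Preliminaries}\label{sec:prelis}

Throughout, $k$ is a field of characteristic zero. Algebras are unital, and the zero algebra counts as smooth. Schemes are separated and of finite type over $k$. Complexes are graded homologically. We write $\spt$ for the $\infty$-category of spectra, so colimits and fibers of spectra are meant in the homotopical sense.

\subsection{dg-Categories}\label{subsec:dg}

We follow \cite[\S\S4.6 and 5]{kel}. Let $\dgcat$ be the category of small dg-categories over $k$; an algebra is regarded as a dg-category with one object. A functor $E:\dgcat\to\spt$ is \emph{Morita invariant} if it inverts Morita equivalences. Such a functor is defined, up to homotopy, on the Morita homotopy category. There a morphism $\cA\to\cB$ is the quasi-isomorphism class of a bimodule whose value at each object of $\cA$ is perfect over $\cB$.

A Morita invariant functor is \emph{localizing} if it turns exact sequences of dg-categories into fibration sequences. Nonconnective $K$-theory is localizing and commutes with filtered colimits \cite{sch}, \cite[\S5]{kel}. Since $k$ is a field, tensoring with a fixed dg-category preserves Morita equivalences and exact sequences \cite[1.6.3]{drin}.

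Let $\cA$ be a full subcategory of $\cB$. The \emph{Drinfeld quotient} $\cB/\cA$ is obtained by freely adjoining to $\cB$, for each object $x$ of $\cA$, an endomorphism $\varepsilon_x$ of degree $1$ with $d\varepsilon_x=1_x$. The sequence $\cA\to\cB\to\cB/\cA$ is exact \cite[3.1 and 3.4]{drin}.

A dg-algebra $B$ is \emph{connective} if it is concentrated in nonnegative degrees; we write $\pi_0B$ for its zeroth homology. Following \cite{lt}, we call a localizing functor $E$ \emph{truncating} if $E(B)\to E(\pi_0B)$ is an equivalence for all connective dg-algebras $B$ over $k$.

\subsection{Perfect complexes}

Let $\Perf(\fT)$ be the dg-category of perfect complexes on a scheme $\fT$, and put $E(\fT)=E(\Perf(\fT))$. If $E$ is Morita invariant, then $E(\Spec R)\simeq E(R)$.

\begin{lem}\label{lem:zar}
Let $E$ be localizing and let $U_1,\dots,U_m$ be an open cover of $\fT$. If $E$ vanishes on all intersections of one or more of the $U_i$, then $E(\fT)=0$.
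\end{lem}
\begin{proof}
By induction it is enough to treat a cover $\fT=U\cup V$. Put $Z=\fT\setminus U$. By \cite[5.2.2 and 2.6.3]{tt} there are exact sequences
\begin{gather*}
\Perf(V\text{ on }Z)\to\Perf(V)\to\Perf(U\cap V),\\
\Perf(\fT\text{ on }Z)\to\Perf(\fT)\to\Perf(U),
\end{gather*}
whose left-hand terms are Morita equivalent. The first sequence shows that $E$ vanishes on these terms, and then the second gives $E(\fT)=0$.
\end{proof}

\subsection{Goodwillie's theorem}

Let $HC$ and $HN$ denote cyclic and negative cyclic homology over $\Q$. The Chern character and Connes' boundary map are natural transformations
\begin{equation}\label{map:ch}
K\longrightarrow HN\longleftarrow \Sigma HC
\end{equation}
of Morita invariant functors. Write $E(B,\pi_0B)$ for the fiber of $E(B)\to E(\pi_0B)$.

\begin{thm}[Goodwillie \cite{gooch,goorel}]\label{thm:goo}
For a connective dg-algebra $B$ over $\Q$, the maps \eqref{map:ch} induce equivalences
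\[
K(B,\pi_0B)\weq HN(B,\pi_0B)\overset{\sim}\longleftarrow\Sigma HC(B,\pi_0B).
\]
\end{thm}

See \cite[\S3]{lt} for the formulation in terms of localizing functors. These references use $K\otimes\Q$, but this makes no difference, because the groups $K_*(B,\pi_0B)$ are already $\Q$-vector spaces. Indeed, $K_i(B)\cong K_i(\pi_0B)$ for $i\le0$ \cite[Theorem 9.53]{bgt}. Moreover the fiber of $BGL(B)\to BGL(\pi_0B)$ is simply connected with rational homotopy groups, so the map of plus constructions is a homology equivalence modulo every prime.

\subsection{Principalization}

Call a list $x_1,\dots,x_r$ of elements of a commutative $k$-algebra $S$ \emph{smooth} if $S/(x_i:i\in T)$ is smooth over $k$ for every subset $T\subset\{1,\dots,r\}$, including the empty one. Repetitions in the list are allowed.

\begin{thm}[Hironaka \cite{hir}; see {\cite[Theorem 3.35]{kol}}]\label{thm:hir}
Let $P=k[t_1,\dots,t_n]$ and $0\ne h\in P$. There is a birational morphism $\pi:\fS\to\Spec P$, which is a composite of blow-ups with smooth centers, such that the zero scheme $\fD$ of $\pi^*h$ is a divisor with simple normal crossings.
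\end{thm}

Thus $\fS$ is a smooth variety and $\fD=\sum_j m_j\fD_j$, where the $\fD_j$ are divisors all of whose scheme-theoretic intersections are smooth. Let $\Spec S\subset\fS$ be an affine open on which every $\fD_j$ is principal. Listing an equation of $\fD_j$ exactly $m_j$ times, for each $j$, we get
\begin{equation}\label{eq:snc}
\fD\cap\Spec S=\Spec S/(x_1\cdots x_r)\quad\text{for a smooth list }x_1,\dots,x_r.
\end{equation}
A blow-up $p$ of a smooth variety along a smooth center satisfies $Rp_*\Oo=\Oo$ \cite[Lemme 2.3(a)]{tho}. Hence
\begin{equation}\label{eq:rational}
P\weq R\Gamma(\fS,\Oo_\fS).
\end{equation}

\section{Vanishing properties of truncating functors}\label{sec:vanish}

In this section $\Phi:\dgcat\to\spt$ is any truncating functor. An algebra or a scheme is \emph{acyclic} if $\Phi$ vanishes on it.

\begin{lem}\label{lem:idem}
For every $k$-algebra $\Lambda$ and every idempotent $e\in\Lambda$ there is a fibration sequence
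\[
\Phi(e\Lambda e)\to\Phi(\Lambda)\to\Phi(\Lambda/\Lambda e\Lambda).
\]
\end{lem}
\begin{proof}
Let $\cB$ be the $k$-linear category with two objects, the right $\Lambda$-modules $x=e\Lambda$ and $y=\Lambda$, and all module maps between them. Consider the exact sequence $\{x\}\to\cB\to\cB/\{x\}$. Its first term is $e\Lambda e$. Its second term is Morita equivalent to $\Lambda$, since $x$ is a retract of $y$. In the third term $x$ is contractible, so that term is Morita equivalent to the dg-algebra $Q$ of endomorphisms of $y$. As $\varepsilon_x$ has degree $1$, the algebra $Q$ is connective. Its differential $Q_1\to Q_0$ is the multiplication map $\Lambda e\otimes_k e\Lambda\to\Lambda$. Therefore $\Phi(Q)\simeq\Phi(\pi_0Q)=\Phi(\Lambda/\Lambda e\Lambda)$.
\end{proof}

\begin{lem}\label{lem:four}
Let $I$ and $J$ be ideals of a commutative $k$-algebra $A$. If three of the algebras $A/I$, $A/J$, $A/IJ$ and $A/(I+J)$ are acyclic, then so is the fourth.
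\end{lem}
\begin{proof}
Form the following quotient of a subalgebra of $M_2(A)$ by a two-sided ideal:
\[
\Lambda=\begin{pmatrix}A&J\\ A&A\end{pmatrix}\Big/\begin{pmatrix}IJ&IJ\\ I&I\end{pmatrix}.
\]
Its diagonal idempotents $e_1$ and $e_2$ satisfy
\begin{align*}
e_1\Lambda e_1&=A/IJ, & \Lambda/\Lambda e_1\Lambda&=A/(I+J),\\
e_2\Lambda e_2&=A/I, & \Lambda/\Lambda e_2\Lambda&=A/J.
\end{align*}
So Lemma \ref{lem:idem} provides fibration sequences
\begin{gather*}
\Phi(A/IJ)\to\Phi(\Lambda)\to\Phi(A/(I+J)),\\
\Phi(A/I)\to\Phi(\Lambda)\to\Phi(A/J).
\end{gather*}
In one of them both outer terms vanish, whence $\Phi(\Lambda)=0$. In the other, two terms now vanish, and so does the third.
\end{proof}

\begin{lem}\label{lem:retract}
With the notation of Theorem \ref{thm:hir}, $\Phi(P/(h))$ is a retract of $\Phi(\fD)$.
\end{lem}
\begin{proof}
Put $B=P/(h)$ and let $q:\fD\to\Spec B$ be the restriction of $\pi$. Because $\fS$ is integral and $\pi$ is birational, the sequence
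\[
0\to\Oo_\fS\overset{h}\longrightarrow\Oo_\fS\to\Oo_\fD\to0
\]
is exact. Together with \eqref{eq:rational}, it gives
\begin{equation}\label{eq:unit}
B\weq R\Gamma(\fD,\Oo_\fD).
\end{equation}

Next we check that $R\Gamma(\fD,M)$ is perfect over $B$ for every perfect complex $M$ on $\fD$. Its homology is bounded and finitely generated, since $q$ is proper. So it suffices to see that it has finite Tor-amplitude \cite[2.2.12]{tt}. Let $\Spec S\subset\fS$ be an affine open. By Hilbert's syzygy theorem, the $P$-module $S$ has a projective resolution of finite length. As $h$ is a nonzerodivisor on both $P$ and $S$, we have $\Tor^P_i(S,B)=0$ for $i>0$. Reducing the resolution modulo $h$ therefore shows that $S/hS$ has finite projective dimension over $B$. On $\Spec S/hS$ the complex $M$ is represented by a bounded complex of projective $S/hS$-modules, which thus has finite Tor-amplitude over $B$. Using a finite affine cover of $\fS$ to compute $R\Gamma(\fD,M)$, we obtain the claim.

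We thus have morphisms in the Morita homotopy category
\[
B\xrightarrow{\ q^*\ }\Perf(\fD)\xrightarrow{\ R\Gamma(\fD,-)\ }B.
\]
Their composite is given by the bimodule $R\Gamma(\fD,\Oo_\fD)$, so it is the identity by \eqref{eq:unit}. Now apply $\Phi$.
\end{proof}

\begin{thm}\label{thm:vanish}
If a truncating functor $\Phi$ vanishes on all smooth commutative $k$-algebras, then it vanishes on all commutative $k$-algebras of finite type.
\end{thm}
\begin{proof}
\emph{Step 1: if $x_1,\dots,x_r$ is a smooth list in $S$, then $S/(x_1\cdots x_r)$ is acyclic.} We use induction on $r$, for all $S$ at once. For $r=0$ the quotient is the zero algebra. For $r\ge1$ put $I=(x_1\cdots x_{r-1})$ and $J=(x_r)$. The algebra $S/J$ is smooth, hence acyclic. The list $x_1,\dots,x_{r-1}$ is smooth both in $S$ and in $S/J$, so $S/I$ and $S/(I+J)$ are acyclic by induction. By Lemma \ref{lem:four}, $S/IJ$ is acyclic.

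\emph{Step 2: if $P=k[t_1,\dots,t_n]$ and $h\in P$, then $P/(h)$ is acyclic.} Since $P$ is smooth, we may assume $h\neq0$. Take $\fS$ and $\fD$ as in Theorem \ref{thm:hir}, and cover $\fS$ by finitely many affine opens on which every $\fD_j$ is principal. Their intersections are again affine opens of this kind. So $\fD$ is acyclic by \eqref{eq:snc}, Step 1 and Lemma \ref{lem:zar}. By Lemma \ref{lem:retract}, $P/(h)$ is acyclic too.

\emph{Step 3: $P/(h_1,\dots,h_r)$ is acyclic for all $h_1,\dots,h_r\in P$.} We use induction on $r$, the case $r=1$ being Step 2. For $r\ge2$ put $I=(h_1,\dots,h_{r-1})$ and $J=(h_r)$. Each of the ideals $I$, $J$ and $IJ=(h_1h_r,\dots,h_{r-1}h_r)$ has at most $r-1$ generators, so the three quotients are acyclic. By Lemma \ref{lem:four}, $P/(I+J)$ is acyclic.
\end{proof}

\section{Equivariant homology with dg coefficients}\label{sec:eqhom}

Let $\Or(G)$ be the category of $G$-sets $G/H$ and equivariant maps. The homology of a $G$-space $X$ with coefficients in a functor $M:\Or(G)\to\spt$ is the homotopy coend \cite{dl}
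\[
H^G(X,M)=\int^{G/H}X^H_+\wedge M(G/H).
\]
Fix an equivariant map $f:X\to Y$, and write $c_f(M)$ for the cofiber of the induced map $H^G(X,M)\to H^G(Y,M)$. Being built from colimits, $c_f$ preserves objectwise equivalences, colimits and fibration sequences.

For a $G$-set $U$, let $\cG(U)$ be the groupoid with object set $U$ and an arrow $u\to gu$ for each $g\in G$ and $u\in U$. For $\cA\in\dgcat$ put $\cA[\cG(U)]=\cA\otimes_k k[\cG(U)]$. Given $E:\dgcat\to\spt$, define
\[
\Phi_E(\cA)=c_f\big(G/H\mapsto E(\cA[\cG(G/H)])\big).
\]
When $R$ is a $k$-algebra, $\Phi_K(R)$ is the cofiber of $H^G(f,K(R))$.

For the rest of this section we assume that $X^L\to Y^L$ is a weak equivalence for every cyclic subgroup $L\subset G$.

\begin{lem}\label{lem:hc}
We have $\Phi_{HC}(A)=0$ for every dg-algebra $A$ over $k$.
\end{lem}
\begin{proof}
Let $C_n(\cA)$ be the $n$-th term of the cyclic bar construction of $\cA$ over $\Q$. A closed chain of $n+1$ arrows in $\cG(U)$ amounts to a tuple $(g_0,\dots,g_n)\in G^{n+1}$ together with a point of $U$ fixed by $g_0\cdots g_n$. Hence, naturally in $U$,
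\[
C_n(A[\cG(U)])=\bigoplus_{(g_0,\dots,g_n)}\Q[U^{\langle g_0\cdots g_n\rangle}]\otimes_\Q A^{\otimes_\Q(n+1)}.
\]
For a subgroup $L$, the functor $G/H\mapsto(G/H)^L=\map_G(G/L,G/H)$ is corepresentable. So Yoneda's lemma gives, naturally in $X$,
\[
H^G\big(X,C_n(A[\cG(-)])\big)\simeq\bigoplus_{(g_0,\dots,g_n)}X_+^{\langle g_0\cdots g_n\rangle}\wedge A^{\otimes_\Q(n+1)}.
\]
By our assumption on $f$, it follows that $\Phi_{C_n}(A)=0$ for all $n$. Now $HC$ is the direct sum totalization of the cyclic bicomplex, which has $C_n$ in position $(p,n)$ for $p,n\ge0$. The filtration by $p+n$ is natural and exhaustive, and its graded pieces are finite sums of shifts of the $C_n$. Thus $\Phi_{HC}(A)=0$.
\end{proof}

\begin{prop}\label{prop:trunc}
The functor $\Phi_K$ is truncating.
\end{prop}
\begin{proof}
It is localizing because $K$ is, and because $-\otimes_k k[\cG(G/H)]$ preserves Morita equivalences and exact sequences. Let $A$ be a connective dg-algebra. For $E\in\{K,HN,HC\}$, let $E^{\rel}(G/H)$ be the fiber of
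\[
E(A[\cG(G/H)])\to E((\pi_0A)[\cG(G/H)]).
\]
Then $c_f(E^{\rel})$ is the fiber of $\Phi_E(A)\to\Phi_E(\pi_0A)$, and \eqref{map:ch} gives maps of functors on $\Or(G)$
\[
K^{\rel}\longrightarrow HN^{\rel}\longleftarrow\Sigma HC^{\rel}.
\]
The groupoid $\cG(G/H)$ is equivalent to the group $H$, and $A[H]$ is a connective dg-algebra with $\pi_0(A[H])=(\pi_0A)[H]$. So both maps are objectwise equivalences by Theorem \ref{thm:goo}. Therefore $c_f(K^{\rel})\simeq\Sigma c_f(HC^{\rel})$. The latter is zero by Lemma \ref{lem:hc}, applied to $A$ and to $\pi_0A$.
\end{proof}

\section{Isomorphism conjectures}\label{sec:ic}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Since $\cF$ contains the cyclic subgroups, Proposition \ref{prop:trunc} applies to $f$, and $\Phi_K$ is truncating. By hypothesis it vanishes on smooth commutative $k$-algebras. By Theorem \ref{thm:vanish} it vanishes on commutative $k$-algebras of finite type. Both $K$ and $c_f$ preserve filtered colimits, and an arbitrary commutative $k$-algebra $R$ is the filtered union of its finitely generated subalgebras. Hence $\Phi_K(R)=0$, which means that $H^G(f,K(R))$ is a weak equivalence.

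For the isomorphism conjecture, apply this to the projection $\cE(G,\cF)\to pt$. For the strong isomorphism conjecture, apply it to each $\cF$-equivalence.
\end{proof}

Corollary \ref{intro:coro} is the case $k=\Q$ and $\cF=\vcyc$.

\end{document}
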